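\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Optimal scales in the two-point Elliott conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
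Let $f_1,f_2:\N\to\D$ be multiplicative, with $f_1$ non-pretentious. Klurman, Mangerel and Ter\"av\"ainen proved that the two-point correlations of $f_1$ and $f_2$ vanish along a set of scales of upper logarithmic density one. We determine how long the runs of good scales must be. For every $u\geq1$ there are arbitrarily large $X$ such that
$$\Big|\frac1x\sum_{n\leq x}f_1(n+h_1)f_2(n+h_2)\Big|\ll u^{-(4-8/\pi)}\qquad\text{for all }x\in[(\log X)^u,X],$$
and for every $u$ this is best possible up to the absolute implied constant. Among the consequences are:
\begin{itemize}
\item Vanishing of the correlations along a set that depends only on $f_1$ and has upper density one in every iterated logarithmic sense.
\item A classification of the sets of scales along which the original two-point conjecture of Elliott can fail.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $\D=\{z\in\mathbb C:|z|\leq1\}$, let $f_1,f_2:\N\to\D$ be multiplicative, and let $h_1,h_2\in\N$ be distinct. This paper concerns the set of scales $x\in\N$ at which
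\begin{equation}\label{eq:S}
S(x;f_1,f_2):=\frac1x\sum_{n\leq x}f_1(n+h_1)f_2(n+h_2)
\end{equation}
is small. Our only assumption will be that $f_1$ does not imitate a fixed twisted character.

\begin{definition}[Non-pretentious functions]
The Granville--Soundararajan distance~\cite{GS07} is given by
$$\D(f,g;y,x)^2:=\sum_{y<p\leq x}\frac{1-\Re(f(p)\overline{g(p)})}{p},\qquad \D(f,g;x):=\D(f,g;1,x).$$
A multiplicative $f:\N\to\D$ is \emph{non-pretentious} if $\D(f,\chi(n)n^{it};\infty)=\infty$ for every Dirichlet character $\chi$ and every real $t$.
\end{definition}

Elliott~\cite{Elliott} conjectured that \eqref{eq:S} tends to $0$ whenever $f_1$ is non-pretentious. Matom\"aki, Radziwi\l\l{} and Tao~\cite[Appendix B]{MRT} refuted this with a function that imitates different twists $n^{it}$ at different scales. They proposed the stronger hypothesis
\begin{equation}\label{eq:strong}
\inf_{|t|\leq x}\D(f_1,\chi(n)n^{it};x)\to\infty\quad\text{for every }\chi.
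\end{equation}
Under \eqref{eq:strong}, cancellation was proved with logarithmic weights by Tao~\cite{Tao}, at almost all scales by Tao and Ter\"av\"ainen~\cite{TT}, and recently at all scales by OpenAI~\cite{OAI-two}. Lichtman~\cite{Lichtman} has since obtained a strong quantitative bound for the M\"obius function.

Without \eqref{eq:strong}, bad scales do exist, and the question is how many there can be. Gomilko, Lema\'nczyk and de la Rue~\cite{GLR} found good scales for the counterexamples of~\cite{MRT}. Frantzikinakis, Lema\'nczyk and de la Rue~\cite[Proposition C.1]{FLR} treated logarithmic averages along a subsequence. The strongest general result that we know of is due to Klurman, Mangerel and Ter\"av\"ainen.

\begin{thmA}[{\cite[Theorem 1.2]{KMT}}]
If $f_1$ is non-pretentious, then $S(x;f_1,f_2)\to0$, for all distinct $h_1,h_2$, as $x\to\infty$ through some set of upper logarithmic density one.
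\end{thmA}

A set of upper logarithmic density one need not contain any long interval $[\sqrt X,X]$, and its doubly logarithmic density may be zero. Our first main result shows that the good scales fill exponentially long intervals, and it relates the length of these intervals to the size of the correlation.

\begin{theorem}[Two-point Elliott conjecture on exponentially long intervals]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $f_1,f_2:\N\to\D$ be multiplicative, with $f_1$ non-pretentious, and let $u\geq1$. Then there is a sequence $X_m\to\infty$ such that the set $\mc X=\N\cap\bigcup_m[(\log X_m)^u,X_m]$ satisfies, for all distinct $h_1,h_2\in\N$,
$$\limsup_{\substack{x\to\infty\\x\in\mc X}}|S(x;f_1,f_2)|\leq Cu^{-(4-8/\pi)}.$$
\end{theorem}

Both the shape of the intervals and the exponent $4-8/\pi=1.4535\ldots$ are optimal.

\begin{proposition}\label{prop:sharp}
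There is an absolute constant $c>0$ such that for every $u\geq1$ some non-pretentious completely multiplicative $f$ with $|f|=1$ satisfies, for all distinct $h_1,h_2\in\N$,
$$\liminf_{X\to\infty}\ \max_{(\log X)^u\leq x\leq X}|S(x;f,\overline f)|\geq cu^{-(4-8/\pi)}.$$
\end{proposition}

\subsection{Further main results}

If $u$ tends to infinity, however slowly, the correlations vanish and the scales can be chosen independently of $f_2$. Below, $\sup_{f_2}$ runs over all multiplicative $f_2:\N\to\D$.

\begin{theorem}[Vanishing correlations]\label{thm:vanish}
Let $f_1:\N\to\D$ be multiplicative and non-pretentious. Let $u(X)\to\infty$, with $(\log X)^{u(X)}\leq X$ for large $X$. Then there are integers $X_m\to\infty$, depending only on $f_1$ and $u(\cdot)$, such that $\mc X=\N\cap\bigcup_m[(\log X_m)^{u(X_m)},X_m]$ satisfies, for all distinct $h_1,h_2\in\N$,
$$\lim_{\substack{x\to\infty\\x\in\mc X}}\ \sup_{f_2}|S(x;f_1,f_2)|=0.$$
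\end{theorem}

By Proposition~\ref{prop:sharp}, this is false for bounded $u(\cdot)$. For fixed $u$, allowing $f_2$ to vary with the scale costs exactly half of the exponent.

\begin{theorem}[Uniformity in the second function]\label{thm:uniform}
Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} remain true with $\sup_{f_2}|S(x;f_1,f_2)|$ and $\sup_{f_2}|S(x;f,f_2)|$ as the respective correlations, and with $2-4/\pi$ in place of $4-8/\pi$.
\end{theorem}

The proofs of the upper bounds use the following recent theorem of OpenAI. Any fixed zero-free half-plane would serve, and Remark~\ref{rem:VK} records what classical estimates give instead. The lower bounds do not use it.

\begin{thmB}[\cite{OAI-RH}]
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$.
\end{thmB}

\section{Applications}

\subsection{Iterated logarithmic densities}

Write $\log_k$ for the $k$-fold logarithm, and for $\mc X\subset\N$ put
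$$\delta_k^+(\mc X)=\limsup_{X\to\infty}\frac1{\log_kX}\sum_{\substack{n_k\leq n\leq X\\ n\in\mc X}}\frac{1}{n\log n\cdots\log_{k-1}n},$$
where $n_k$ is a large constant. Theorem A gives $\delta_1^+(\mc X)=1$. In~\cite{KMT} the stronger conclusion $\delta_2^+(\mc X)=1$ is reached for special classes of functions. For two-point correlations no restriction is needed.

\begin{corollary}[Full upper density of every order]\label{cor:density}
Theorem A holds with a set $\mc X$ that depends only on $f_1$ and has $\delta_k^+(\mc X)=1$ for every $k\geq1$.
\end{corollary}

\subsection{Prescribed sets of scales}

We can say exactly which sets are certain to contain good scales.

\begin{corollary}[Sets along which Elliott's conjecture cannot fail]\label{cor:sets}
For an infinite set $\mc S=\{s_1<s_2<\cdots\}\subset\N$, the following are equivalent.
\begin{enumerate}
\item $\log s_n/\log\log s_{n+1}\to\infty$.
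\item For each non-pretentious $f_1$ there is an infinite subset of $\mc S$ along which $S(x;f_1,f_2)\to0$ for all multiplicative $f_2:\N\to\D$ and all distinct $h_1,h_2$.
\item For each non-pretentious $f$ we have $\liminf_{n\to\infty}|S(s_n;f,\overline f)|=0$ when $(h_1,h_2)=(1,2)$.
\end{enumerate}
\end{corollary}

For example, $s_n=\lfloor\exp\exp\exp n\rfloor$ has these properties, whereas a sequence with $s_{n+1}=2^{s_n}$ does not.

\subsection{Higher order correlations}

For $k\geq3$ factors our result is only conditional. Tao's asymptotic Elliott conjecture~\cite[Conjecture 2.12]{KMT} asserts that, for fixed distinct shifts,
\begin{equation}\label{eq:kpoint}
\frac1x\sum_{n\leq x}f_1(n+h_1)\cdots f_k(n+h_k)
\end{equation}
is $o_{A\to\infty}(1)$ whenever $x\geq A$ and $\D(f_1,\chi(n)n^{it};x)\geq A$ for all $\chi$ of modulus at most $A$ and all $|t|\leq Ax^{k-1}$. The next statement sharpens the first half of~\cite[Proposition 2.13]{KMT}.

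\begin{proposition}\label{prop:higher}
Assume this conjecture. Then the set $\mc X$ in Theorem~\ref{thm:vanish} can be chosen so that \eqref{eq:kpoint} tends to $0$ along $\mc X$ for all $k$, all multiplicative $f_2,\ldots,f_k:\N\to\D$ and all distinct shifts.
\end{proposition}

\subsection{Organization of the paper}

Section~\ref{sec:single} shows that at a bad scale each $f_j$ imitates a twisted character, and that the correlation is then at most a product of two mean values. The first assertion is a single-scale form of the theorem of~\cite{OAI-two}. Both rest on a decoupling estimate, proved in full in Section~\ref{sec:decouple}. The plan of that proof (a divisor weight, a Cauchy--Schwarz step leading to the equation $a-b=jc$, and a comparison with independent prime factorizations) is modelled on OpenAI's work on the joint Dickman law~\cite{OAI-Dickman}. We combine it with an average over many disjoint ranges of primes, in the spirit of~\cite{Tao}.

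In Section~\ref{sec:distance} we show that the imitated twist must jump infinitely often, each time by an exponentially large amount. This refines the rigidity idea of~\cite[Lemma 5.3]{KMT}.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. On the primes just below a jump, $f_j$ has to imitate the old and the new twist at once. The total cost is governed by the mean value $4/\pi$ of $|1+e^{i\theta}|$, as in the Lipschitz estimates of Granville and Soundararajan~\cite{GS03}. A telescoping argument then finds scales that bear the whole cost of a jump.

Section~\ref{sec:extremal} constructs the extremal functions, and Section~\ref{sec:other} deduces the remaining results.

\section{Notation and preliminaries}

\subsection{Conventions}

We write $\E_{n\in I}$ for the average over the integers of $I$, $e(\alpha)=e^{2\pi i\alpha}$, $\omega(n)$ for the number of distinct prime factors, and $\varphi$ for Euler's function. Arithmetic functions vanish at $n\leq0$. We use the triangle inequality for $\D$ freely. Throughout,
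$$\kappa:=2-4/\pi\in(0,1).$$

A \emph{family} is an object depending on a scale $x$ that tends to infinity along some sequence. The notation $o(1)$ refers to this limit, and \emph{fixed} means independent of $x$. For a bounded family $G$ of arithmetic functions put $M(G)=\E_{n\leq x}G(n)$ and
$$U(G;X,H,\alpha)=\E_{n\leq X}\big|\E_{j\leq H}G(n+j)e(\alpha j)\big|,\qquad
\Delta_H(G)=\sup_{\theta>0}\limsup_{x\to\infty}\sup_{\alpha}U(G;\theta x,H,\alpha).$$
We call $G$ \emph{locally uniform} if $\Delta_H(G)\to0$ as $H\to\infty$.

\subsection{Known estimates}

The first lemma follows from~\cite[Lemma 5.1]{KMT}.

\begin{lemma}\label{le:classical}
Let $\chi$ be fixed and $|\tau|\leq x^{O(1)}$. If $\chi$ is non-principal or $|\tau|\log x\to\infty$, then $\D(\chi,n^{i\tau};x)\to\infty$.
\end{lemma}

\begin{lemma}[Hal\'asz, Montgomery]\label{le:halasz}
Uniformly for multiplicative $g:\N\to\D$ and $V\geq1$,
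$$|M(g)|\ll\int_0^1\max_{|\tau|\leq V}\exp\big(-\D(g,n^{i\tau};x^\sigma)^2\big)\,d\sigma+V^{-1/2}+o(1).$$
\end{lemma}

\begin{proof}
Let $\mc G(s)=\sum_ng(n)n^{-s}$. Montgomery's form of Hal\'asz's theorem (\cite{Montgomery}; see~\cite[\S III.4.3]{Tenenbaum}) gives
$$|M(g)|\ll\frac1{\log x}\int_{1/\log x}^1\Big(\sum_{k\in\mathbb Z}\max_{|\tau-k|\leq1/2}\frac{|\mc G(1+\alpha+i\tau)|^2}{k^2+1}\Big)^{1/2}\frac{d\alpha}\alpha+o(1).$$
The Euler product gives $|\mc G(1+\alpha+i\tau)|\ll\alpha^{-1}\exp(-\D(g,n^{i\tau};e^{1/\alpha})^2)$. Drop the exponential when $|\tau|>V$, and substitute $\alpha=1/(\sigma\log x)$.
\end{proof}

The two parts of the next lemma are qualitative forms of~\cite[Theorem 1.7]{MRT} and~\cite[Theorem 1.7]{MR2}, respectively.

\begin{lemma}\label{le:short}
There is a function $\epsilon(H)\to0$ such that the following hold for fixed $H\geq10$ as $X\to\infty$, uniformly in multiplicative $g:\N\to\D$.
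\begin{enumerate}
\item If $\D(g,\chi(n)n^{it};X)^2\geq D$ for all $|t|\leq X$ and all $\chi$ of modulus at most $(\log H)^5$, then $\sup_\alpha U(g;X,H,\alpha)\leq\epsilon(H)+O(e^{-D/20})+o(1)$.
\item If $t\in[-X,X]$ minimizes $\D(g,n^{it};X)$, then
$$\E_{X<n\leq2X}\Big|\E_{j\leq H}g(n+j)-\frac1H\int_n^{n+H}y^{it}\,dy\cdot\E_{X<k\leq2X}g(k)k^{-it}\Big|\leq\epsilon(H)+o(1).$$
\end{enumerate}
\end{lemma}

We also use the upper bound sieve~\cite[Theorem 2.2]{HR}: if $z\leq X$ and $\varrho(p)\leq2$ residue classes are removed for each $p\leq z$, then $O(X\prod_{p\leq z}(1-\varrho(p)/p))$ integers of $[1,X]$ remain.

\section{Correlations at a single scale}\label{sec:single}

Fix an integer $h\neq0$ and write $S_h(x)=\E_{n\leq x}f_1(n)f_2(n+h)$. For $h=h_2-h_1$ this differs from \eqref{eq:S} by $O(h_1/x)$.

\begin{theorem}[Correlations are controlled by mean values]\label{thm:single}
\leavevmode
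\begin{enumerate}
\item For each $\e>0$ there is $A=A(\e,h)$ with the following property. If $x\geq A$ and $f_1,f_2:\N\to\D$ are multiplicative with $|S_h(x)|\geq\e$, then for $j=1,2$ there are a character $\chi_j$ of modulus at most $A$ and a real $t_j$ with
\begin{equation}\label{eq:data}
|t_j|\leq Ax,\qquad\D(f_j,\chi_j(n)n^{it_j};x)\leq A.
\end{equation}
\item Let $f_j,\chi_j,t_j$ be families satisfying the conclusion of (1) with a fixed $A$. For $w=w(x)$ define multiplicative functions $g_j$ by
$$g_j(p^\ell)=1\quad(p\leq w),\qquad g_j(p^\ell)=f_j(p^\ell)\overline{\chi_j}(p^\ell)p^{-i\ell t_j}\quad(p>w).$$
Along some subsequence of scales, and for any $w$ tending to infinity slowly enough,
$$|S_h(x)|\leq|M(g_1)M(g_2)|+o(1).$$
If $|t_1+t_2|\to\infty$, then $S_h(x)=o(1)$ along this subsequence.
\end{enumerate}
\end{theorem}

We deduce this from the following proposition, in which $G$ need not be multiplicative.

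\begin{proposition}[Decoupling]\label{prop:decouple}
Let $F,G:\N\to\D$ be families, with $F$ multiplicative and $G$ locally uniform, and let $z$ be fixed. Suppose that for each fixed prime $p>z$ and all large $x$ there is $\gamma(p)$ of modulus one with $G(pn)=\gamma(p)G(n)$ whenever $p\nmid n$. Then for fixed $\theta>0$ and fixed $q,r\in\N$,
$$\sum_{\substack{n\leq\theta x\\n\equiv r\ (q)}}F(n)G(n+h)=o(x).$$
\end{proposition}

Call a family $g:\N\to\D$ of multiplicative functions \emph{flat} if $\D(g,1;x)=O(1)$ and, for each fixed $p$ and all large $x$, we have $g(p^\ell)=1$ for all $\ell$. In that case $g(dn)=g(n)$ for all $n$, when $d$ is fixed and $x$ is large.

\begin{lemma}\label{le:flat}
Let $g$ be flat and $G=g-M(g)$.
\begin{enumerate}
\item For fixed $\theta,q,r$, the sum of $G(n)$ over $n\leq\theta x$, $n\equiv r\pmod q$ is $o(x)$. So is the sum of $g(n)n^{i\tau}$, provided that $|\tau|\to\infty$ and $\tau=O(x)$.
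\item $G$ is locally uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $z$ and put $L=\sum_{p\leq z}1/p$. Note that every function of period $q$ is a linear combination of the functions
\begin{equation}\label{eq:basis}
1_{d\mid n}\chi(n/d),\qquad d\mid q,\quad\chi\equiv1\text{ or $\chi$ non-principal of modulus dividing }q.
\end{equation}

(1) Put $m(X)=X^{-1}\sum_{n\leq X}g(n)$, which has bounded variation on dyadic intervals. For $X\asymp x$, the Tur\'an--Kubilius inequality and the prime number theorem give
$$m(X)=\frac1L\sum_{p\leq z}\frac{m(X/p)}p+O(L^{-1/2})=\frac1L\int_2^z\frac{m(X/y)}{y\log y}\,dy+O(L^{-1/2}).$$
Replacing $X$ by $\theta X$ changes the integral by $O_\theta(1)$. As $z$ is arbitrary, $m(\theta x)=M(g)+o(1)$. This handles the terms of \eqref{eq:basis} with $\chi\equiv1$ in the first sum. The other terms, and all terms in the second sum, contribute $o(x)$ by Lemmas~\ref{le:classical} and~\ref{le:halasz}, with $V$ large and fixed.

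(2) Let $X=\theta x$. By Lemma~\ref{le:classical}, the minimizer in Lemma~\ref{le:short}(2) is $O(1/\log x)$, so by (1) the main term there is $M(g)+o(1)$. For $g\chi$ with $\chi$ fixed and non-principal, the main term is $o(1)$ by Lemmas~\ref{le:classical} and~\ref{le:halasz}. Summing dyadically and using \eqref{eq:basis}, we obtain for each rational $r/q$
\begin{equation}\label{eq:major}
\lim_{H\to\infty}\sup_{\theta>0}\limsup_{x\to\infty}U(G;\theta x,H,r/q)=0.
\end{equation}
If $q\alpha$ is within $H^{-1/2}$ of an integer for some $q\leq z$, we split the short sums into pieces of length $\lfloor H^{1/4}\rfloor$ and apply \eqref{eq:major}.

For the remaining $\alpha$ we use K\'atai's argument~\cite{Katai}. For suitable $c_n\in\D$,
$$U(G;X,H,\alpha)=\E_{n\leq X}G(n)a(n)+o(1),\qquad a(n)=e(\alpha n)\E_{j\leq H}c_{n-j}.$$
Since $G(pk)=G(k)$ for $p\leq z$, the Tur\'an--Kubilius and Cauchy--Schwarz inequalities bound this by
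$$\ll L^{-1/2}+\frac1L\Big(\frac1X\sum_{p,p'\leq z}\Big|\sum_{k\leq X/\max(p,p')}a(pk)\overline{a(p'k)}\Big|\Big)^{1/2}+o(1).$$
The terms $p=p'$ sum to at most $LX$. The increments of $n\mapsto\E_{j\leq H}c_{n-j}$ are at most $2/H$, so by partial summation every other term is $O_z(XH^{-1/2})$. Thus $U\ll L^{-1/2}+O_z(H^{-1/4})+o(1)$. Let $H\to\infty$ and then $z\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single} assuming Proposition~\ref{prop:decouple}]
(1) Suppose that the claim fails. After possibly exchanging $f_1,f_2$ and negating $h$, we get families with $|S_h(x)|\geq\e-o(1)$ for which \eqref{eq:data} has no solution with $j=2$ and $A=A(x)\to\infty$. Pass to a subsequence on which $|f_2(p)|$ tends to a limit $\rho_p$ for each $p$. For fixed $z$,
$$M(|f_2|)\leq\prod_{p\leq z}\big(1-(1-\rho_p)(p^{-1}-p^{-2})\big)+o(1).$$
Hence $\sum_p(1-\rho_p)/p$ converges, and we may fix $z$ so that its tail beyond $z$ is less than $\e/4$.

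Let $w\to\infty$ slowly. Let $G$ be the multiplicative function obtained from $f_2$ by moving $f_2(p)$ to a nearest point of the unit circle for $z<p\leq w$. Then $M(|G-f_2|)\leq\e/2$ for large $x$, and squared distances change by $O(1)$. By Lemma~\ref{le:short}(1), $G$ is locally uniform. Proposition~\ref{prop:decouple} now gives $|S_h(x)|\leq\e/2+o(1)$, a contradiction.

(2) Put $\tau=t_1+t_2$ and $\tilde f_j(n)=f_j(n)n^{-it_j}$. Pass to a subsequence on which the $\chi_j$ are fixed, each $\tilde f_j(p)$ tends to a limit $r_j(p)$, and $|\tau|$ is bounded or tends to infinity. Then $\D(r_j,\chi_j;\infty)\leq A$. Take $w$ so slowly growing that $\sum_{p\leq w}|\tilde f_j(p)-r_j(p)|=o(1)$, and that the exponents of the primes $p\leq w$ in a random $n\leq x$ are independent up to $o(1)$ in total variation.

For a large fixed $z$, factor $\tilde f_j=a_jb_jg_j$ into multiplicative functions. Here $a_j$ equals $\tilde f_j$ at powers of primes $p\leq z$ and $\chi_j$ at other prime powers, while $b_j$ equals $\tilde f_j\overline{\chi_j}$ at powers of primes in $(z,w]$ and $1$ at other prime powers. The variance of a product of independent $\D$-valued variables is at most the sum of their variances. So the variance of $b_j$ on $[1,x]$ is
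$$\ll\D(r_j,\chi_j;z,\infty)^2+1/z+o(1).$$
Also, $a_j$ agrees with a function of fixed period away from the multiples of high powers of primes $p\leq z$. Thus for any fixed $\eta>0$ there is a family $\phi:\N\to\D$ of fixed period such that
$$S_h(x)=\frac1x\sum_{\eta x<n\leq x}\phi(n)(1+h/n)^{it_2}\,n^{i\tau}g_1(n)g_2(n+h)+O(\eta)+o(1).$$

The factor $(1+h/n)^{it_2}$ has bounded variation on this range, and $g_1,g_2$ are flat. Apply Proposition~\ref{prop:decouple} to $F(n)=n^{i\tau}g_1(n)$ and $G=(g_2-M(g_2))/2$, as Lemma~\ref{le:flat}(2) allows. By partial summation, we may replace $g_2(n+h)$ by $M(g_2)$. Now use Lemma~\ref{le:flat}(1). If $|\tau|\to\infty$, the remaining sum is $o(x)$. If $\tau$ is bounded, we may replace $g_1(n)$ by $M(g_1)$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:decouple}}\label{sec:decouple}

In this section implied constants may depend on $h$ and $q$ only. Let $B$ be large, put $P=\exp(B^{1/1000})$, and let $T$ be an integer with
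\begin{equation}\label{eq:BT}
B^{100}\leq T\leq P^{1/100}.
\end{equation}
Let $\mc P$ be the set of primes in $(P,e^{100B}]$, and $\mc Q$ the set of their squarefree products. Put
$$R=\prod_{p\in\mc P}(1+1/p)\asymp B/\log P.$$
Write $n^*$ for the product of the primes of $\mc P$ dividing $n$. The symbols $\bs,\bs',\bs_v,\ldots$ denote independent random elements of $\mc Q$, in which each $p\in\mc P$ occurs independently with probability $1/p$.

\subsection{A weight built from close divisors}

Call $(a,m,c,l)\in\mc Q^4$ \emph{admissible} if its entries are pairwise coprime, each entry has between $0.49\log B$ and $\log B$ prime factors, and
$$e^B\leq c\leq e^{120B},\qquad Tc\leq a\leq3Tc.$$
The next lemma adapts the method of Maier and Tenenbaum~\cite{MT}.

\begin{lemma}\label{le:weight}
There is a function $W$ supported on admissible quadruples, with $0\leq W(a,m,c,l)\leq B2^{-\omega(amcl)}$, such that
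$$\mc A(s,s'):=\sum_{am=s,\ cl=s'}W(a,m,c,l)$$
satisfies $\mc A\leq1$ and $\E\mc A(\bs,\bs')\gg1$.
\end{lemma}

\begin{proof}
Let $\mc A_0$ be the sum formed with the weight $B2^{-\omega(amcl)}$ on all admissible quadruples. Dividing this weight by $\max(1,\mc A_0(am,cl))$ gives $\mc A=\min(1,\mc A_0)$. So it suffices to show that $\mc A_0(\bs,\bs')\gg1$ with probability $\gg1$.

Let $s_0,s_0'$ be the parts of $\bs,\bs'$ composed of primes $p\leq e^B$. Choose divisors $a_0\mid s_0$ and $c_0\mid s_0'$ uniformly and independently, and put $Y=\log(a_0/c_0)$. Let $Y'$ come from a second such choice for the same $s_0,s_0'$. We claim that with probability at least $1/2$ the pair $(s_0,s_0')$ has the following properties.
\begin{enumerate}
\item[(a)] $s_0,s_0'$ are coprime and $s_0s_0'\leq e^{20B}$.
\item[(b)] With conditional probability at least $1/2$, each of $a_0,s_0/a_0,c_0,s_0'/c_0$ has between $0.49\log B$ and $\log B-1$ prime factors.
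\item[(c)] $\Pr(|Y-Y'|\leq1\mid s_0,s_0')\ll1/B$.
\end{enumerate}
Since $\E\log(s_0s_0')\leq2B$, property (a) fails with probability at most $0.1+O(1/P)$. Each count in (b) has mean $0.4995\log B+O(1)$ and variance $O(\log B)$, so (b) fails with probability $O(1/\log B)$.

For (c), let $\omega_y$ be the total number of prime factors of $s_0$ and of $s_0'$ that exceed $y$. As $y$ decreases from $e^B$ to $P$, the quantity
$$2^{-\omega_y/2}\prod_{y<p\leq e^B}\big(1-(1-2^{-1/2})/p\big)^{-2}$$
is a positive martingale of mean one. It therefore stays below $10$ with probability at least $0.9$. As $4(1-2^{-1/2})>1.1$, we then have
\begin{equation}\label{eq:ville}
2^{-\omega_y}\ll(\log y/B)^{1.1}\qquad(P\leq y\leq e^B).
\end{equation}

Write $Y-Y'=\sum_p\xi_p\log p$, where the integers $\xi_p$ are unconditionally independent, and let $Z_y=\sum_{p\leq y}\xi_p\log p$. Given coprime $s_0,s_0'$, we have $|\xi_p|\leq1$, and all $\xi_p$ with $p>y$ vanish with conditional probability $2^{-\omega_y}$. Split according to the largest $p$ with $\xi_p\neq0$. The expectation of the left side of (c), over the event that (a) and \eqref{eq:ville} hold, is then
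$$\ll\Big(\frac{\log P}B\Big)^{1.1}+\sum_{P<p\leq e^B}\Big(\frac{\log p}B\Big)^{1.1}\frac1p\Pr\big(\big||Z_{p-1}|-\log p\big|\leq1\big).$$
Let $L=B/2^i$ and $L/2<\log p\leq L$. The event $Z_{e^L}=Z_{p-1}$ is independent of $Z_{p-1}$ and has probability $\gg1$. We may therefore replace $Z_{p-1}$ by $Z_{e^L}$ at the cost of a constant factor. For each value of $Z_{e^L}$, the relevant primes in this range have $\sum1/p\ll1/L$. The total is $\ll1/B+\sum_L(L/B)^{1.1}/L\ll1/B$, and Markov's inequality proves the claim.

Fix $(s_0,s_0')$ satisfying (a)--(c). Let $\nu_k$ be the conditional probability that the event in (b) holds and $k/2\leq Y<(k+1)/2$. Then $\nu_k=0$ for $|k|>41B$, while $\sum\nu_k\geq1/2$ and $\sum\nu_k^2\ll1/B$. By Cauchy--Schwarz, $\nu_k\geq1/(400B)$ for $\gg B$ values of $k$. For each of them, consider the event that $\bs=ps_0$ and $\bs'=p's_0'$, with distinct primes $p,p'>e^B$ satisfying
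$$0\leq\log(p/p')+k/2-\log T<1/2.$$
These events are disjoint. Taking $p'\in[e^{40B},e^{50B}]$, we see from the prime number theorem that each has probability $\gg1/B$. On each of them, the choices $a=pa_0$, $c=p'c_0$ give $\mc A_0\geq B\nu_k/4\gg1$.
\end{proof}

\subsection{A random graph}

For $1\leq j\leq2T$, let $\mc T_j$ be the set of pairs $(a,b)$ such that $a$, $b$ and $c:=(a-b)/j$ are pairwise coprime elements of $\mc Q$ with
$$e^B\leq c\leq e^{120B},\qquad Tc\leq b<a\leq3Tc,\qquad\omega(a),\omega(b)\leq\log B.$$
For such a pair and $s,s',m\in\mc Q$, define
$$K_{j,a,b}(s,s',m)=1_{b\mid s}1_{a\mid s'}\,2^{\omega(c)+\omega(m)}W(a,m,c,s/b)W(b,m,c,s'/a).$$
Where this is non-zero, it satisfies
\begin{equation}\label{eq:K}
K_{j,a,b}(s,s',m)\leq B^22^{-\omega(s)-\omega(s')-\omega(c)-\omega(m)}\leq B^{2-2.94\log2}\leq1.
\end{equation}
It vanishes unless $\omega(s),\omega(s')\leq2\log B$. Hence, for given $j,s,s'$, at most $B^3$ pairs $(a,b)$ can contribute.

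Put $H=T^3$. An \emph{edge} is a tuple $\tau=(v,j,a,b)$ with $(a,b)\in\mc T_j$ whose \emph{endpoints} $v$ and $v+jh$ are integers in $[1,H]$. It has a random weight and an arithmetic weight:
\begin{align*}
\bK_\tau&=K_{j,a,b}(\bs_v,\bs_{v+jh},\bs_\tau),\\
K_\tau(N)&=K_{j,a,b}\big((N+v)^*,(N+v+jh)^*,m_\tau^*\big),\qquad m_\tau=\frac{c(N+v)-bh}{ab}.
\end{align*}
The numerator of $m_\tau$ also equals $c(N+v+jh)-ah$. So $m_\tau$ is an integer if $b\mid N+v$ and $a\mid N+v+jh$; otherwise we set $K_\tau(N)=0$. The function $K_\tau$ has period $\Pi=\prod_{p\in\mc P}p^2$.

\begin{lemma}\label{le:degree}
For given $v,j$ let $\mathbf X=\sum_{(a,b)\in\mc T_j}\bK_{(v,j,a,b)}$. Then $\E\mathbf X\ll j/(\varphi(j)T)$. Moreover, the sum $\mathbf d_v$ of the weights $\bK_\tau$ of all edges having $v$ as an endpoint satisfies $\E\mathbf d_v^2\ll1$.
\end{lemma}

\begin{proof}
We have $\E2^{-\omega(\bs)}\ll R^{-1/2}$ and $\E1_{a\mid\bs}2^{-\omega(\bs)}\ll2^{-\omega(a)}a^{-1}R^{-1/2}$. By \eqref{eq:K},
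$$\E(\mathbf X\mid\bs_v)\ll\frac{B^2}R\,2^{-\omega(\bs_v)}\sum_{b}\frac1b\sum_{\substack{c\leq b/T\\c,\,b+jc\in\mc Q}}2^{-\omega(c)-\omega(b+jc)},$$
where $b$ runs over the divisors of $\bs_v$ with $b\geq Te^B$ and $\omega(b)\leq\log B$.

We bound the inner sum by a random sieve. For $p\leq P$, remove the $c$ with $p\mid c(b+jc)$. These form two classes, or one if $p\mid j$. For $P<p\leq e^B$ with $p\nmid b$, remove each of the two classes independently with probability $1/2$. Every $c$ in the sum survives with probability at least $2^{-\omega(c)-\omega(b+jc)}$. Taking expectations in the sieve bound, we find that the inner sum is
$$\ll\frac bT\cdot\frac j{\varphi(j)}\cdot\frac1{(\log P)^2}\cdot\frac{\log P}B.$$
Hence $\E(\mathbf X\mid\bs_v)\ll j/(\varphi(j)T)$. The same argument, with $b=a-jc\geq a/3$, gives this bound for $\E(\mathbf X\mid\bs_{v+jh})$.

Next, since all weights are at most $1$,
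\begin{equation}\label{eq:pairs}
\E\mathbf X^2\leq\E\mathbf X+\sum_{\substack{(a,b),(a',b')\in\mc T_j\\(a,b)\neq(a',b')}}\frac1{\operatorname{lcm}(a,a')\operatorname{lcm}(b,b')}.
\end{equation}
Pairs in $\mc T_j$ satisfy $a\equiv b\pmod j$ and $1<a/b\leq1+j/T$. If such a pair is specified apart from one prime factor $p$ of $a$ (or of $b$), then $p$ is confined to one class modulo $j$ and to an interval $[y,(1+j/T)y]$. As $p>P$, counting integers shows that the sum of $1/p$ is $O(1/T)$. In particular $\sum_{\mc T_j}1/(ab)\ll R^2/T$.

In \eqref{eq:pairs} we may assume by symmetry that $a'\nmid a$ or $b'\nmid b$. Given $(a,b)$, there are at most $B^2$ choices for $\gcd(a,a')$ and $\gcd(b,b')$. The remaining factors of $a',b'$ contain a prime, so their reciprocal sum is again $O(R^2/T)$. Thus $\E\mathbf X^2\ll\E\mathbf X+B^6/T^2$.

Conditionally on $\bs_v$, the contributions to $\mathbf d_v$ of the different neighbours $v\pm jh$ are independent. Since $\sum_{j\leq2T}j/\varphi(j)\ll T$, we conclude that $\E\mathbf d_v^2\ll1+B^6/T\ll1$.
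\end{proof}

\begin{lemma}\label{le:model}
For $N$ uniform modulo $\Pi$, the total variation distance between $(K_\tau(N))_\tau$ and $(\bK_\tau)_\tau$ is $O(T^{-80})$.
\end{lemma}

\begin{proof}
Comparing prime by prime, the distance between $((N+v)^*)_{v\leq H}$ and $(\bs_v)_{v\leq H}$ is $\ll\sum_{p>P}H^2/p^2\leq H^2/P$. We now condition both on a common value $(s_v)$ with pairwise coprime entries.

Call an edge \emph{active} if $b\mid s_v$, $a\mid s_{v+jh}$ and $\omega(s_v),\omega(s_{v+jh})\leq2\log B$. There are at most $2THB^3\leq T^5$ active edges, and all others have weight zero. It remains to compare $(m_\tau^*)$ with $(\bs_\tau)$ over the active edges.

Put $z_\tau=bh/c-v$, a fraction with exact denominator $c$, so that $abm_\tau=c(N-z_\tau)$. For $1\leq k\leq H$, the integer $c(z_\tau+k)$ is non-zero and of size $e^{O(B)}$, so it has $O(B)$ prime factors. At the two endpoints it equals $bh$ and $ah$. In the independent model, outside an event of probability $O(T^5HB/P)$,
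\begin{equation}\label{eq:generic}
\gcd\big(s_k,c(z_\tau+k)\big)=1\quad\text{whenever $\tau$ is active and $k$ is not an endpoint of $\tau$}.
\end{equation}
Assume this. Then the endpoints of an active edge are exactly the $k$ for which this gcd exceeds $1$. So $z_\tau$ determines $c$, the endpoints, and hence $\tau$. In other words, the $z_\tau$ are distinct. The residues $N\bmod p^2$ remain independent after the conditioning, and we again compare prime by prime.

Suppose that $p\mid s_k$ for some $k$. If $p\mid m_\tau$, then $p\mid c(z_\tau+k)$, so $p\mid ab$ by \eqref{eq:generic}. For $p\mid ab$, the event $p\mid m_\tau$ has conditional probability $1/p$. These primes therefore contribute $O(T^5\sum_k\omega(s_k)/P)$, which has mean $O(T^5HB/P)$.

For any other $p\in\mc P$, the residue of $N$ is uniform on $p-H$ classes, and $p\mid m_\tau$ holds on at most one of them. Unless $p$ divides one of the non-zero integers $c$, $c(z_\tau+k)$, $cc'(z_\tau-z_{\tau'})$, it holds on exactly one, and different edges give different classes. Such a prime contributes $O(T^{10}/p^2)$. There are $O(T^{10}B)$ exceptional primes, each contributing $O(T^5/P)$. The total is $O(T^{16}/P)$, which suffices by \eqref{eq:BT}.
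\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:decouple}]
The hypotheses are unchanged if $x$ is replaced by $\theta x$, so we take $\theta=1$. Extend $\gamma$ multiplicatively to $\mc Q$. The parameters $B,T$ stay fixed as $x\to\infty$, and are so large that $P>\max(z,q,|h|)$.

\textbf{Step 1: Cauchy--Schwarz.} Define
$$\mc A(n)=\sum_{\substack{am=n,\ cl=n+h\\a,c\in\mc Q}}W(a,m^*,c,l^*),\qquad\Sigma=\frac1x\sum_{\substack{n\leq x\\n\equiv r\ (q)}}\mc A(n)F(n)G(n+h).$$
We have $0\leq\mc A(n)\leq\mc A(n^*,(n+h)^*)\leq1$, and the middle inequality is an equality unless $p^2\mid n(n+h)$ for some $p\in\mc P$. Thus $\mc A(n)$, which has period $\Pi$, has mean $\E\mc A(\bs,\bs')+O(1/P)\gg1$.

By the coprimality built into $W$,
$$|\Sigma|\leq\frac1x\sum_{c\in\mc Q}\sum_{m\leq x/(Tc)}\Big|\sum_{\substack{a\in\mc Q,\ c\mid am+h\\am\leq x,\ am\equiv r\ (q)}}F(a)W(a,m^*,c,l_a^*)G(l_a)\Big|,\qquad l_a=\frac{am+h}c.$$
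We apply Cauchy--Schwarz with the weights $2^{-\omega(c)-\omega(m^*)}$, for which
$$\frac1x\sum_{c\in\mc Q}\sum_{m\leq x/(Tc)}2^{-\omega(c)-\omega(m^*)}=\frac1T\prod_{p\in\mc P}\Big(1+\frac1{2p}\Big)\Big(1-\frac1{2p}\Big)+o(1)\leq\frac1T+o(1).$$
Expand the square as a sum over $a,b$. Since $2^{\omega(c)+\omega(m^*)}W\leq B$ and $\mc A\leq1$, the terms $a=b$ contribute $O(B/T)$ to $|\Sigma|^2$.

In a non-zero term with $a>b$ we have $c\mid(a-b)m$ and $\gcd(c,m)=1$. So $a-b=jc$ with $1\leq j\leq2T<P$. This forces $\gcd(a,b)=1$, and $(a,b)\in\mc T_j$. Moreover,
$$N:=bl_a\quad\text{satisfies}\quad N+jh=al_b,\qquad m=\frac{cN-bh}{ab}.$$
Conversely, every large $N$ with $b\mid N$ and $a\mid N+jh$ arises from exactly one $m$.

Unless some $p\in\mc P$ has $p^2\mid N$ or $p^2\mid N+jh$, we have $l_a^*=N^*/b$, $l_b^*=(N+jh)^*/a$ and
$$G(l_a)\overline{G(l_b)}=\gamma(a)\overline{\gamma(b)}\,G(N)\overline{G(N+jh)}.$$
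Each pair $(N,j)$ carries at most $B^3$ terms, each of size at most $1$, so the exceptional pairs cost $O(TB^3/P)$. We arrive at
\begin{equation}\label{eq:CS}
|\Sigma|^2\leq\frac2{Tx}\Re\sum_{N\leq3Tx}\frac1H\sum_{\tau}\beta_{j,a,b}(N+v)K_\tau(N)G(N+v)\overline{G(N+v+jh)}+O(T^{-1/2})+o(1).
\end{equation}
Here we have also averaged over translates by $v$. Each pair $(N,N+jh)$ lies in $H-j|h|$ windows of length $H$, so this costs $O(T^2B^3/H)$. The coefficient is
$$\beta_{j,a,b}(N)=F(a)\overline{F(b)}\gamma(a)\overline{\gamma(b)}\,1_{am\equiv bm\equiv r\ (q)}\,1_{N\leq bx/c},$$
with $m\equiv(cN-bh)(ab)^{-1}\pmod q$. It is a $\D$-valued function of $N\bmod q$, multiplied by the indicator of an initial segment of $[1,3Tx]$.

\textbf{Step 2: concentration over many ranges of primes.} Fix $J$, let $T$ be large in terms of $J$, and put $B_i=T^{2000^{i-J-1}}$ for $1\leq i\leq J$. Each $B_i$ satisfies \eqref{eq:BT}, and the corresponding sets of primes are disjoint. Take independent copies of the $J$ random graphs. For deterministic $\beta^{(i)}_\tau\in\D$, define
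$$Z(y,y')=\sum_{i\leq J}\sum_\tau\beta_\tau^{(i)}\big(\bK_\tau^{(i)}-\E\bK_\tau^{(i)}\big)y_vy'_{v+jh}.$$
We claim that
\begin{equation}\label{eq:cut}
\E\sup_{y,y'\in\D^H}|Z(y,y')|\ll H\sqrt J.
\end{equation}
By convexity, the supremum is at most the maximum of $\Re Z$ over the $16^H$ pairs $y,y'$ whose entries have real and imaginary parts $\pm1$.

Reveal the randomness in $JH$ independent blocks. The block $(i,v)$ consists of $\bs_v^{(i)}$ and the $\bs_\tau^{(i)}$ with larger endpoint $v$. It affects only edges at $v$ in the $i$th graph. If it is the $k$th block and $(\mc F_k)$ is the filtration, then the $k$th martingale difference $D_k$ of $\Re Z$ satisfies
$$|D_k|\leq Y_k:=2\E(\mathbf d_v^{(i)}\mid\mc F_k)+2\E(\mathbf d_v^{(i)}\mid\mc F_{k-1}).$$
The variable $V=\sum_k(Y_k^2+\E(Y_k^2\mid\mc F_{k-1}))$ does not depend on $y,y'$, and $\E V\ll JH$ by Lemma~\ref{le:degree}.

As in~\cite{BT}, the inequality $e^{t-t^2/2}\leq1+t+t^2/2$ gives, for $\lambda>0$,
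$$\E\big(e^{\lambda D_k-\lambda^2D_k^2/2}\mid\mc F_{k-1}\big)\leq\exp\big(\tfrac12\lambda^2\E(D_k^2\mid\mc F_{k-1})\big).$$
Hence $\E\exp(\lambda\Re Z-\lambda^2V/2)\leq1$. Summing over $y,y'$ and using Jensen's inequality, we get
$$\lambda\,\E\max\Re Z\leq H\log16+\tfrac12\lambda^2\E V.$$
The choice $\lambda=J^{-1/2}$ proves \eqref{eq:cut}.

We always have $|Z|\ll JT^5$. So by Lemma~\ref{le:model} and the Chinese remainder theorem, \eqref{eq:cut} persists when $\bK^{(i)}_\tau-\E\bK^{(i)}_\tau$ is replaced by $K^{(i)}_\tau(N)-\E\bK^{(i)}_\tau$ and $N$ is averaged over a full period within a class modulo $q$.

Now average \eqref{eq:CS} over $i$. Split the range of $N$ into classes modulo $q$ and $O_T(1)$ intervals, so that all the coefficients $\beta$ are constant on each piece. By what we have just shown, replacing each $K_\tau^{(i)}(N)$ by $\E\bK_\tau^{(i)}$ costs $O(J^{-1/2})+o(1)$. Lemma~\ref{le:degree} then gives
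\begin{equation}\label{eq:mean}
\frac1J\sum_{i\leq J}|\Sigma_i|^2\ll J^{-1/2}+\frac1T\sum_{j\leq2T}\frac j{\varphi(j)}C_j+o(1),
\end{equation}
where
$$C_j=\max_{r'}\max_{X\leq3Tx}\frac1{Tx}\Big|\sum_{\substack{N\leq X\\N\equiv r'\ (q)}}G(N)\overline{G(N+jh)}\Big|.$$

\textbf{Step 3: the average over $j$.} This is the Fourier argument of~\cite{MRT}. Let $G':\N\to\D$ be supported on $[1,3Tx]$, let $D=2T|h|$, and put
$$\Psi(\alpha)=\sum_{n\in\mathbb Z}\Big(\sum_{D<k\leq2D}G'(n+k)e(k\alpha)\Big)\overline{\Big(\sum_{1\leq k\leq3D}G(n+k)e(k\alpha)\Big)}.$$
For $|d|\leq D$ we have $\int_0^1\Psi(\alpha)e(d\alpha)\,d\alpha=D\sum_NG'(N)\overline{G(N+d)}$. Also $\int_0^1|\Psi|\ll DTx$ and $\sup|\Psi|\ll D^2Tx(\Delta_{3D}(G)+o(1))$. By Bessel's inequality,
$$\frac1D\sum_{|d|\leq D}\Big|\frac1{Tx}\sum_NG'(N)\overline{G(N+d)}\Big|^2\ll\Delta_{3D}(G)+o(1).$$
Restricting $X$ in the definition of $C_j$ to $L$ equally spaced values, we deduce that for any fixed $L$,
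$$\frac1T\sum_{j\leq2T}C_j^2\ll L^{-2}+L\Delta_{3D}(G)+o(1).$$
Since $\sum_{j\leq2T}(j/\varphi(j))^2\ll T$ and $G$ is locally uniform, the right side of \eqref{eq:mean} is $O(J^{-1/2})+o(1)$ once $T$ is large enough.

\textbf{Step 4: removing the weights.} The functions $\mc A_i(n)$ take values in $[0,1]$ and have pairwise coprime periods. Their average thus has mean $\gg1$ and variance at most $1/J$. Therefore
$$\frac1x\Big|\sum_{\substack{n\leq x\\n\equiv r\ (q)}}F(n)G(n+h)\Big|\ll\frac1J\sum_{i\leq J}|\Sigma_i|+J^{-1/2}+o(1)\ll J^{-1/4}+o(1).$$
As $J$ is arbitrary, the proof is complete.
\end{proof}

\section{Lemmas on the pretentious distance}\label{sec:distance}

Theorem B enters only through the following estimate of Littlewood type.

\begin{lemma}\label{le:littlewood}
Let $\psi$ be a character modulo $q$, let $|\tau|\geq1$, and put $L=\log(q(|\tau|+2))$. For $z\geq y\geq\max(2,L)$ we have $\sum_{y<p\leq z}\psi(p)p^{-1+i\tau}\ll1$, with an absolute implied constant.
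\end{lemma}

\begin{proof}
By Theorem B, the logarithmic derivative of $L(s,\psi)$ is $O(\log(q(|s|+2)))$ for $\Re s\geq0.89$, away from the possible pole. Perron's formula therefore gives
$$\sum_{p\leq v}\psi(p)p^{i\tau}\log p=1_{\psi\text{ principal}}\frac{v^{1+i\tau}}{1+i\tau}+O(v^{9/10}L^2).$$
By partial summation, the primes in $(y^{20},z]$ contribute $O(1)$, since $\int v^{i\tau-1}\,dv/\log v\ll1$ over any subinterval of $[2,\infty)$. The primes in $(y,y^{20}]$ contribute $O(1)$ by Mertens's theorem.
\end{proof}

\begin{lemma}[The cost of imitating two twists]\label{le:two}
Let $\chi,\chi'$ have moduli $q,q'$, let $|t-t'|\geq1$, and let $z\geq y\geq qq'+\log(|t-t'|+2)$. For any $f:\N\to\D$,
$$\D(f,\chi(n)n^{it};y,z)^2+\D(f,\chi'(n)n^{it'};y,z)^2\geq\kappa\log\frac{\log z}{\log y}-O(1),$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\psi=\chi\overline{\chi'}$ and $\tau=t-t'$. The left side is at least
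$$\sum_{y<p\leq z}\frac{2-|1+\psi(p)p^{i\tau}|}p.$$
We have $|1+e^{i\theta}|=4/\pi+\sum_{k\neq0}c_ke^{ik\theta}$ with $c_k\ll k^{-2}$. Using Lemma~\ref{le:littlewood} for $p>|k|y$ and the trivial bound for smaller $p$, we get $\sum_{y<p\leq z}\psi(p)^kp^{-1+ik\tau}\ll\log(2|k|)$. Now sum over $k$.
\end{proof}

\begin{lemma}[Jumps]\label{le:jumps}
Let $f$ be non-pretentious, let $A\geq1$, and let $\mc B\subset\N$ be infinite. Suppose that for each $x\in\mc B$ we are given $\chi_x$ of modulus at most $A$ and a real $t(x)$ with $\D(f,\chi_x(n)n^{it(x)};x)\leq A$. Call a pair $x<x'$ of consecutive elements of $\mc B$ a \emph{jump} if $|t(x)-t(x')|>1$. There is $c=c(A)>0$ such that, for all $x<x'$ in $\mc B$ with $x$ large:
\begin{enumerate}
\item either $|t(x)-t(x')|\leq1$ or $|t(x)-t(x')|\geq\exp(x^c)$;
\item if $[x,x']$ contains no jump, then $|t(x)-t(x')|\leq1$.
\end{enumerate}
Moreover, there are infinitely many jumps.
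\end{lemma}

\begin{proof}
The twisted characters attached to $x$ and $x'$ are at distance at most $2A$ on the primes up to $x$. If $1<|t(x)-t(x')|<\exp(x^c)$, then Lemma~\ref{le:littlewood} with $y=x^{2c}$ shows that their squared distance is at least $\log(1/(2c))-O(1)$. For small $c$ this is impossible, which proves (1). Part (2) follows by induction along $\mc B\cap[x,x']$, because by (1) a difference of size at most $2$ has size at most $1$.

If there were only finitely many jumps, then $t(x)$ would be bounded by (2). Along a subsequence we would have $\chi_x=\chi$ and $t(x)\to t$. Then $\D(f,\chi(n)n^{it};z)\leq A$ for every $z$, contrary to the hypothesis on $f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $h_0\geq2$ and let $S^*(x)$ be the maximum of $|S(x;f_1,f_2)|$ over distinct $h_1,h_2\leq h_0$. By a diagonal choice of the $X_m$ as $h_0\to\infty$, it is enough to prove the following: if
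$$\liminf_{X\to\infty}\ \max_{(\log X)^u\leq x\leq X}S^*(x)>\e>0,$$
then $\e\ll u^{-2\kappa}$, with an absolute implied constant.

\textbf{Step 1: the structure of the bad scales.} Let $\mc B$ be the set of large $x\in\N$ with $S^*(x)>\e$. If $x<x'$ are consecutive in $\mc B$, then letting $X$ increase to $x'$ shows that
\begin{equation}\label{eq:gap}
\log x'\leq x^{1/u}.
\end{equation}
Theorem~\ref{thm:single}(1) supplies a constant $A$ and, for each $x\in\mc B$, characters and numbers $t_1(x),t_2(x)$ satisfying \eqref{eq:data}. By Theorem~\ref{thm:single}(2), $t_1(x)+t_2(x)$ is bounded on $\mc B$.

Apply Lemma~\ref{le:jumps} to $f_1$, and list the jumps as $(x_m,x_m')$, with $x_m<x_m'\leq x_{m+1}$. Let $\chi_{j,m},t_{j,m}$ be the data at the scale $x_m$. Then $|t_{1,m+1}-t_1(x_m')|\leq1$. Hence for $j=1,2$ and large $m$,
\begin{equation}\label{eq:jump}
\tfrac12\exp(x_m^c)\leq|t_{j,m+1}-t_{j,m}|\leq3Ax_m'\leq3A\exp(x_m^{1/u}),
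\end{equation}
where the last step is \eqref{eq:gap}. The difference is also at most $2Ax_{m+1}$, so
\begin{equation}\label{eq:apart}
\log x_m\ll_A\log\log x_{m+1}.
\end{equation}

Let $Z_m=(x_m^{1/u},x_m]$. We measure the cost of the $m$th twist on the \emph{previous} range $Z_{m-1}$ by
$$b_{j,m}=\D\big(f_j,\chi_{j,m}(n)n^{it_{j,m}};x_{m-1}^{1/u},x_{m-1}\big)^2,\qquad b_m=b_{1,m}+b_{2,m}.$$
Since $0\leq b_m\leq2A^2$, there are infinitely many $m$ with $b_{m+1}\leq b_m+1$. Restrict to these $m$, and then to a subsequence on which the same shifts attain $S^*(x_m)$. Apply Theorem~\ref{thm:single}(2) at the scales $x=x_m$, with $w\leq x_{m-1}^{1/u}$. Along a further subsequence,
\begin{equation}\label{eq:product}
\e\leq|M(g_1)M(g_2)|+o(1).
\end{equation}

\textbf{Step 2: the mean values.} We claim that for fixed $\sigma\in(0,1]$,
\begin{equation}\label{eq:claim}
\max_{|\tau|\leq\log x}\exp\big(-\D(g_j,n^{i\tau};x^\sigma)^2\big)\ll(u\sigma)^{-\kappa}e^{b_{j,m+1}-b_{j,m}}+o(1),
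\end{equation}
with an absolute implied constant. Since $\D(g_j,1;x)\leq A$, Lemma~\ref{le:classical} shows that the range $|\tau|\geq(\log x)^{-1/2}$ contributes $o(1)$.

For smaller $\tau$, \eqref{eq:apart} gives $p^{i\tau}=1+o(1)$ on $Z_{m-1}$. It also shows that $Z_{m-1}$ lies below $\min(x^\sigma,x^{1/u})$. So the primes in $Z_{m-1}$ contribute $b_{j,m}+o(1)$ to the squared distance. This already proves \eqref{eq:claim} when $\sigma\leq1/u$.

When $\sigma>1/u$, \eqref{eq:jump} allows us to apply Lemma~\ref{le:two} to $f_j$ with $t=t_{j,m}+\tau$, $t'=t_{j,m+1}$, $y=2x^{1/u}$ and $z=x^\sigma$. It gives
$$\D(g_j,n^{i\tau};x^{1/u},x^\sigma)^2+b_{j,m+1}\geq\kappa\log(u\sigma)-O(1).$$
Adding the contributions of $Z_{m-1}$ and $Z_m$ proves \eqref{eq:claim}.

The left side of \eqref{eq:claim} is at most $1$, and $\int_0^1\sigma^{-\kappa}\,d\sigma<\infty$ because $\kappa<1$. By Lemma~\ref{le:halasz} and dominated convergence,
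\begin{equation}\label{eq:one}
|M(g_j)|\ll u^{-\kappa}e^{b_{j,m+1}-b_{j,m}}+o(1).
\end{equation}
Inserting this in \eqref{eq:product} yields
$$\e\ll u^{-2\kappa}e^{b_{m+1}-b_m}+o(1)\ll u^{-2\kappa}+o(1).$$
Since $2\kappa=4-8/\pi$, the theorem follows.\qed

\section{Constructing extremal functions}\label{sec:extremal}

We refine the construction of~\cite[Appendix B]{MRT} in two ways. The size of each new twist is controlled, and between two twists there is a range of primes on which $f(p)$ bisects the angle between them.

\begin{proposition}\label{prop:construct}
Let $v\geq2$, and let $y_1,y_2,\ldots$ be integers with $y_{m+1}\geq\exp(y_m^4)$ and with $y_1$ large in terms of $v$. There are a non-pretentious completely multiplicative $f$ with $|f|=1$ and real numbers $t_m$ with the following property. For fixed distinct $h_1,h_2$, all large $m$ and all integers $x\in I_m:=[\exp(y_{m-1}^4),y_m^v]$,
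$$|S(x;f,\overline f)|\gg v^{-2\kappa},\qquad|S(x;f,n^{-it_m})|\gg v^{-\kappa},$$
with absolute implied constants.
\end{proposition}

The twists come from the classical Fej\'er kernel proof of Kronecker's theorem.

\begin{lemma}\label{le:kronecker}
Let $y$ be an integer that is large in terms of $v$, let $t\in\mathbb R$, and let $|z_p|=1$ for $p\leq y$. Then some $t'\in[e^{y^3},2e^{y^3}]$ satisfies
$$\sum_{p\leq y}\frac{|p^{it'}-z_p|}p\leq y^{-1/3},\qquad\max_{1\leq|k|\leq\log y}\ \max_{z\leq y^v}\Big|\sum_{y<p\leq z}\frac{p^{ik(t'-t)}}p\Big|\ll\frac1{\log y}.$$
\end{lemma}

\begin{proof}
Choose $t'$ at random in the interval, with density proportional to
$$\prod_{p\leq y}\sum_{|k|<y}\Big(1-\frac{|k|}y\Big)\big(p^{it'}\overline{z_p}\big)^k\geq0.$$
This product is a combination of terms $(a/b)^{it'}$ with $a,b\leq e^{2y^2}$, whose coefficients have total modulus at most $e^{2y}$. For distinct integers $a,b\leq e^{3y^2}$, the mean of $(a/b)^{it'}$ over the interval is $O(e^{3y^2-y^3})$. By unique factorization, for $p\leq y$ and for $k,z$ as in the statement,
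$$\E|p^{it'}-z_p|^2\ll\frac1y,\qquad\E\Big|\sum_{y<p\leq z}\frac{p^{ik(t'-t)}}p\Big|^2\ll\frac1y.$$
Apply Markov's inequality and a union bound over the $O(v\log^2y)$ pairs $(k,z)$ with $\log z\in\N$. Passing to general $z$ costs $O(1/\log y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
Start with $t_1=0$ and $f(p)=1$ for $p\leq y_1$. Suppose that $t_m$ and the $f(p)$ with $p\leq y_m$ have been chosen. Let $t_{m+1}$ be given by Lemma~\ref{le:kronecker} with $y=y_m$, $t=t_m$ and $z_p=f(p)$. For $p\in Z_m:=(y_m,y_m^v]$, write $p^{i(t_{m+1}-t_m)}=e^{i\theta_p}$ with $-\pi<\theta_p\leq\pi$, and set
$$f(p)=p^{it_m}e^{i\theta_p/2}=p^{it_{m+1}}e^{-i\theta_p/2}.$$
For $y_m^v<p\leq y_{m+1}$, set $f(p)=p^{it_{m+1}}$.

We have $\D(f,n^{it_m};y_m)=O_v(1)$, $t_m\leq y_m$ and $t_m\to\infty$. So $f$ is non-pretentious by Lemma~\ref{le:classical}.

Now let $x\in I_m$ with $m\to\infty$, and put $Z=Z_{m-1}\cup Z_m$, so that $\sum_{p\in Z}1/p=2\log v+o(1)$. The family
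$$g(n)=\prod_{p\mid n,\ p\in Z}f(p)p^{-it_m}$$
is flat, and $\E_{n\leq x}|f(n)n^{-it_m}-g(n)|=o(1)$ by the first estimate of Lemma~\ref{le:kronecker}. Also $t_m=o(x)$. Lemma~\ref{le:flat}(2) and Proposition~\ref{prop:decouple} therefore give
$$S(x;f,\overline f)=|M(g)|^2+o(1),\qquad S(x;f,n^{-it_m})=M(g)+o(1).$$
It remains to show that $|M(g)|\gg v^{-\kappa}$.

The mean of $e^{\pm i\theta/2}$ over $(-\pi,\pi]$ is $2/\pi$. Approximate its real and imaginary parts from above and below by trigonometric polynomials. The second estimate of Lemma~\ref{le:kronecker} then yields
\begin{equation}\label{eq:weyl}
\max_z\Big|\sum_{p\in Z,\ p\leq z}\frac{g(p)-2/\pi}p\Big|=o(1).
\end{equation}
Expanding $g(n)=\prod_{p\mid n}(1+(g(p)-1))$, we get
\begin{equation}\label{eq:expand}
M(g)=\sum_{r\geq0}\frac1{r!}\sum_{\substack{p_1,\ldots,p_r\in Z\\p_1\cdots p_r\leq x}}\prod_{i=1}^r\frac{g(p_i)-1}{p_i}+o(1).
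\end{equation}
Indeed, the terms with $r$ primes contribute $O_v(1)^r/r!$ on both sides. For fixed $r$, repeated primes are negligible, and only $o(x)$ integers up to $x$ have $r$ prime factors.

By \eqref{eq:weyl}, we may replace $g(p_i)$ by $2/\pi$ in \eqref{eq:expand}, one variable at a time. Thus $M(g)=M(g_0)+o(1)$, where $g_0(n)=\prod_{p\mid n,\,p\in Z}(2/\pi)$. As $g_0(pn)\geq\frac2\pi g_0(n)$, Chebyshev's estimate gives
$$M(g_0)\geq\frac1{x\log x}\sum_{pn\leq x}g_0(pn)\log p\gg\frac1{\log x}\sum_{n\leq x/2}\frac{g_0(n)}n.$$
Let $g_1$ be multiplicative with $g_1(p^\ell)=1-g_0(p)$ for $\ell\geq1$. The Dirichlet convolution $g_0*g_1$ is at least $1$ everywhere. Hence
$$M(g_0)\gg\Big(\sum_n\frac{g_1(n)}n\Big)^{-1}=\prod_{p\in Z}\Big(1+\frac{1-2/\pi}{p-1}\Big)^{-1}\gg v^{-2(1-2/\pi)}=v^{-\kappa},$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Apply Proposition~\ref{prop:construct} with $v=5u$ and $y_{m+1}=\lceil\exp(y_m^4)\rceil$. If $X$ is large and $y_m\leq X<y_{m+1}$, then $(\log X)^u\leq y_m^v-1$. So $x=\lfloor\min(X,y_m^v)\rfloor$ lies in both $I_m$ and $[(\log X)^u,X]$.
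\end{proof}

\section{Proofs of the other results}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Repeat Section~\ref{sec:main} with a supremum over $f_2$ included in $S^*$. The function $f_2$ now depends on $x\in\mc B$, which Theorem~\ref{thm:single} permits. Take $b_m=b_{1,m}$, use \eqref{eq:one} for $j=1$, and bound $|M(g_2)|$ by $1$. This gives $\e\ll u^{-\kappa}$. For the lower bound, use the second estimate of Proposition~\ref{prop:construct} in the proof of Proposition~\ref{prop:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish} and Proposition~\ref{prop:higher}]
For $A\in\N$, let $\mc B_A$ be the set of $x\in\N$ such that $\D(f_1,\chi(n)n^{it};x)\leq A$ for some $\chi$ of modulus at most $A$ and some $|t|\leq x^A$. We claim that $[(\log X)^{u(X)},X]$ misses $\mc B_A$ for arbitrarily large integers $X$.

This is clear if $\mc B_A$ is finite. Otherwise Lemma~\ref{le:jumps} gives infinitely many consecutive pairs $x<x'$ in $\mc B_A$ with $\exp(x^c)\leq2(x')^A$. For these, $x\leq(\log x')^{O_A(1)}$, and $X=x'-1$ works once $x$ is large.

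Choose such an $X=X_m\geq m$ for each $A=m$. The sets $\mc B_A$ increase with $A$, so the resulting set $\mc X$ meets each of them in a finite set. Theorem~\ref{thm:vanish} now follows from Theorem~\ref{thm:single}(1), and Proposition~\ref{prop:higher} from the assumed conjecture.
\end{proof}

\begin{remark}\label{rem:VK}
Without Theorem B one can use the Vinogradov--Korobov bound $L(\sigma+i\tau,\psi)\ll_\psi(\log(|\tau|+2))^{2/3}$, valid for $\sigma>1$ and $|\tau|\geq1$. It gives Lemma~\ref{le:jumps} with $\exp(c(\log x)^{3/2})$ in place of $\exp(x^c)$. The proof above then yields Theorem~\ref{thm:vanish} for the intervals $[\exp(u(X_m)(\log X_m)^{2/3}),X_m]$, with $u(\cdot)$ slowly growing. This already strengthens Theorem A, and it gives $\delta_2^+(\mc X)\geq1/3$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Take $u(X)=\log\log X$ in Theorem~\ref{thm:vanish}. For every $k$ we have $\log_k((\log X)^{u(X)})=o(\log_kX)$, so the ratio defining $\delta_k^+$ tends to $1$ along the $X_m$.
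\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Assume (1), and put $u(X)=\log s_n/\log\log s_{n+1}$ for $s_n\leq X<s_{n+1}$. Then $u(X)\to\infty$ and $s_n\in[(\log X)^{u(X)},X]$. So Theorem~\ref{thm:vanish} gives (2). Clearly (2) implies (3).

Suppose that (1) fails. Then for some $u\geq1$ we have $s_n\leq(\log s_{n+1})^u$ for infinitely many $n$. Choose a rapidly increasing sequence $n_m$ of such indices, and apply Proposition~\ref{prop:construct} with $v=5u$ and $y_m=\lfloor(\log s_{n_m+1})^{1/4}\rfloor$. Since $s_{n_m}\leq y_m^v$ and $s_{n_m+1}\geq\exp(y_m^4)$, every large element of $\mc S$ lies in some $I_m$. Hence (3) fails.
\end{proof}

\end{document}
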